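# The cost of repetitive quantum channel simulation with one ancilla qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** One ancilla qubit, measured and reused under adaptive control, can impose any quantum channel $\mathcal E$ on a $d$-level system. The best known deterministic constructions take $\lceil\log_2d\rceil$ measurement rounds and order $d^2\log d$ gates. Here we prove that this order of gates is necessary for exact simulation, even with unlimited ancillas, and that $O(d^2)$ gates suffice for every channel at any fixed diamond-norm error $\epsilon$. We also show that $\log_2\|\mathcal E(I)\|+\log_2(1/\epsilon)+2$ rounds suffice, and that a smoothed version of the first term is necessary. For unital channels, the optimal worst-case error with $R$ rounds is asymptotically $2^{-R}/4$. A driven, lossy oscillator can be simulated repetitively with a number of rounds independent of its photon-number cutoff. All results are analytical, and no protocol uses postselection.

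## Introduction

Cooling, state stabilization and error correction all exchange entropy with an environment. They are described by quantum channels, so full control of an open system means being able to program any channel. Continuous dynamics requires applying the channel many times, so each application should succeed with certainty and use few gates and measurements.

Hu et al. [1] demonstrated such repetitive quantum channel simulation (QCS) for a photonic qubit. Following Wang et al. [2], they used one ancilla and a random choice between two circuits. They noted that a $d$-level system would take about $2\log_2d$ adaptive rounds by the binary-tree method [3–5], which was later realized for $d=4$ [6]. Classical randomness reduces this to $\lceil\log_2d\rceil$ rounds [7,8]. For $n$ qubits, Iten, Colbeck and Christandl [8] bounded the CNOT count between $4^n/6$ and $2n4^n$ to leading order; Ref. [9] extends their circuits to qudits.

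Two approaches relax the task. Lancien and Winter [10] reduce the Kraus rank by sampling, but their error criterion excludes entangled inputs. Kotowski and Kotowski [11] simulate any unital channel with a $k$-level ancilla and postselection, with optimal worst-case success probability of order $k/\log d$. They leave non-unital channels, Liouvillians and diamond-norm approximation as open problems.

Here we treat these three problems in the architecture of Ref. [1]. We also close the gap in Ref. [8] up to a constant, and remove its logarithmic factor for all channels at fixed accuracy.

| Task | Previous best | This work |
|---|---|---|
| Gates for any channel, error $\epsilon$ | $O(d^2\log d)$ [5,8] | $O(d^2/\epsilon^4)$ |
| CNOTs for exact QCS, leading order | between $4^n/6$ and $2n4^n$ [8] | between $n4^n/6$ and $\frac{23}{48}n4^n$ |
| Rounds, error $\epsilon$ | $\lceil\log_2d\rceil$ [8] | $\lceil\log_2(2\lVert\mathcal E(I)\rVert/\epsilon)\rceil$ |
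| Unital channels, $R$ rounds | success probability of order $2^R/\log d$ [11] | always succeeds, worst-case error $\sim2^{-R}/4$ |

## Results

### Principle and system

The target is $\mathcal E(\rho)=\sum_aK_a\rho K_a^\dagger$ on $\mathbb C^d$, with $d\ge2$. A *round* consists of preparing the ancilla qubit, applying a joint unitary and measuring the ancilla. A protocol is a sequence of rounds followed by a system unitary. Each unitary may depend on earlier outcomes and on a free classical random seed.

Averaging over seeds and outcomes gives a channel $\mathcal E'$. Its *error* is $\frac12\|\mathcal E'-\mathcal E\|_\diamond$, half the distance used in Ref. [1]. Throughout, $0<\epsilon\le1/2$.

We count two resources in the longest run: the number $R$ of rounds, and the number $P$ of real gate parameters, called angles. Our constructions use two-level rotations, phase gates and level-selective ancilla rotations. For $d=2^n$ we also count CNOTs, with single-qubit gates free.

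The channels reachable in $R$ rounds are exactly the mixtures of channels of Kraus rank at most $2^R$ [5]. Our results on rounds therefore also describe a single use of a $2^R$-level ancilla. All proofs are in the Supplementary Information.

### Measurement rounds for a given channel

Define
$$\lambda(\mathcal E)=\|\mathcal E(I)\|\in[1,d].$$
Its logarithm is known from the work cost of information processing [12]. Let $\lambda_\epsilon$ be the minimum of $\lambda$ over channels within error $\epsilon$ of $\mathcal E$, which is a semidefinite program. Let $R_\epsilon$ be the fewest rounds that achieve error $\epsilon$.

**Theorem 1.** For every channel and every $R\ge1$, there is an $R$-round protocol with error at most
$$\frac{17}{16}\,\frac{\lambda(\mathcal E)}{2^R-1}.\tag{1}$$
Moreover, for $0<\delta\le\epsilon$,
$$\log_2\lambda_\epsilon\le R_\epsilon\le\left\lceil\log_2\frac{2\lambda_{\epsilon-\delta}}{\delta}\right\rceil.\tag{2}$$

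The protocol is explicit. Put $k=2^R-1$, draw independent standard complex Gaussians $g_{ia}$, and set
$$G_i=\frac1{\sqrt k}\sum_ag_{ia}K_a,\qquad S=\sum_{i=1}^kG_i^\dagger G_i.\tag{3}$$
With $h(s)=\max\{0,(3-s)/2\}$, implement the $2^R$ Kraus operators
$$G_1h(S),\ \dots,\ G_kh(S),\ \sqrt{I-Sh(S)^2}.\tag{4}$$

Random Kraus representations also appear in Refs. [10,11] and in assisted entanglement distillation [13]. The factor $\log d$ in Ref. [11] comes from bounding the norm of each sampled $S$. We need only its operator variance. As in randomized gate synthesis [14], averaging makes the error quadratic in the fluctuations.

### Dephasing and other unital channels

Unital channels have $\lambda=1$, so Eq. (1) is independent of dimension. For this class we find the optimal leading constant.

**Theorem 2.** Let $\epsilon_*(R)$ be the supremum, over all $d$ and all unital channels, of the least error achievable in $R$ rounds. With $k=2^R$,
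$$\frac1{4k+1}\le\epsilon_*(R)\le\frac1{4k}+\frac{19}{k^{3/2}}.\tag{5}$$
The lower bound holds already for dephasing channels, whose Kraus operators are diagonal.

Thus the term $\log_2(1/\delta)$ in Eq. (2) cannot be removed.

### Damping and repetitive Liouvillian simulation

Consider
$$\mathcal L\rho=-i[H,\rho]+\sum_j\kappa_j\left(2o_j\rho o_j^\dagger-o_j^\dagger o_j\rho-\rho o_j^\dagger o_j\right).$$
Let $\gamma\ge0$ be the largest eigenvalue of $\mathcal L(I)=2\sum_j\kappa_j[o_j,o_j^\dagger]$. Let $\Lambda$ be the larger of the norms of $2\sum_j\kappa_jo_j^\dagger o_j$ and $2\sum_j\kappa_jo_jo_j^\dagger$.

**Corollary.** For every interval $\tau_0$ and every $R\ge2$, there is an $R$-round protocol whose $t/\tau_0$ repetitions, with fresh seeds, simulate $e^{t\mathcal L}$ with error at most
$$\frac{17}{16}\,\frac{t}{\tau_0}\,\frac{e^{\gamma\tau_0}\min\{1,(\Lambda\tau_0)^2\}}{2^R-2}.\tag{6}$$

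For short intervals, this is the first-order scaling in $\tau_0$ of Ref. [1], but each extra round at least halves the bound. It holds for any number of jump operators, and $\tau_0$ need not be small.

As an example, take a cavity truncated to $d$ levels, with any Hamiltonian, any photon-number dephasing, and photon lifetime $T_1$. The truncated annihilation operator obeys $[\hat a,\hat a^\dagger]\le I$, so $\gamma=1/T_1$. Nine rounds then simulate a full lifetime with error below $1\%$, for every $d$.

### Arbitrary quantum channel simulation

Resetting the system has $\lambda=d$, so the worst-case number of rounds remains logarithmic. A generic round costs $d^2$ angles, and the remaining question is whether these two costs must multiply. For exact simulation they must, even in a much larger class of protocols.

This class allows any finite number of finite-dimensional ancillas prepared in basis states, basis measurements of any register, seeds and feedforward. Gates come from a fixed countable list of smoothly parametrized families, which may include piecewise constant pulses. For each seed, the decision tree is finite.

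**Theorem 3.** Let $2\le r\le d$ and $q=\lceil\log_2r\rceil$. For Haar-almost every channel with $r$ Kraus operators, every exact protocol in this class has
$$P>(q+1)d^2-3r^2.\tag{7}$$
One ancilla qubit achieves $P\le(q+1)d^2$ with the gates of our constructions. For $d\ge3$, some unital channels require $P>(\log_2d-3)d^2$. The worst-case CNOT count $C_n$ for exact QCS on $n\ge2$ qubits satisfies
$$\frac{n-2}{6}\,4^n-n<C_n\le\frac{23}{48}(n+1)4^n.\tag{8}$$

The upper bounds follow by counting gates in the construction of Ref. [5]; the lower bounds are new. Every channel is a mixture of channels of rank at most $d$ [7], so exact QCS costs $d^2(\log_2d+O(1))$ angles in the worst case.

A fixed tolerance removes the logarithm.

**Theorem 4.** Every channel on $\mathbb C^d$ can be simulated to error $\epsilon$ with one ancilla qubit and $O(d^2/\epsilon^4)$ angles in every run. For $d=2^n$, $O(4^n/\epsilon^4)$ CNOTs suffice. The implied constants are universal.

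At fixed accuracy, an arbitrary channel thus costs at most a constant times the exact synthesis of one generic unitary.

The idea is that a round is cheap when its two measurement effects differ by a low-rank operator. We place the Kraus operators at random leaves of a tree. At each node we keep only the large contributions to this difference, and cancel the others by slightly deforming the Kraus operators. At fixed $\epsilon$, the retained ranks add up to $O(d)$ over a typical run. The variances of the cancelled parts form a geometric series, as in Kolmogorov's truncation proof of the law of large numbers.

## Discussion

The single-ancilla architecture of Ref. [1] is optimal in angle count, to leading order, for exact simulation. Allowing a small error lowers the gate count for arbitrary channels, and makes the number of rounds depend on non-unitality instead of dimension.

These gains concern large systems and do not improve the $d=2$ experiment itself. Theorem 4 beats exact synthesis only when $\log d$ exceeds a constant times $\epsilon^{-4}$, and we have not shown that its dependence on $\epsilon$ or $d$ is optimal. Theorem 1 helps much sooner, once $d$ exceeds about $\lambda/\epsilon$, and then costs $O(d^2\log(\lambda/\epsilon))$ angles. We assume ideal gates and readout. Each seed needs its own compiled gates, and this classical cost is not counted.

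## References

1. L. Hu et al., arXiv:1807.07694 (2018).
2. D.-S. Wang, D. W. Berry, M. C. de Oliveira and B. C. Sanders, Phys. Rev. Lett. **111**, 130504 (2013).
3. S. Lloyd and L. Viola, Phys. Rev. A **65**, 010101 (2001).
4. E. Andersson and D. K. L. Oi, Phys. Rev. A **77**, 052104 (2008).
5. C. Shen et al., Phys. Rev. B **95**, 134501 (2017).
6. W. Cai et al., arXiv:2010.11427.
7. M.-D. Choi, Linear Algebra Appl. **10**, 285 (1975).
8. R. Iten, R. Colbeck and M. Christandl, Phys. Rev. A **95**, 052316 (2017).
9. G.-L. Jiang, arXiv:2607.08200.
10. M. Kotowski and M. Kotowski, arXiv:2606.08784.
11. is cited in the text for the work of Kotowski and Kotowski, arXiv:2606.08784; in-text citation [10] refers to C. Lancien and A. Winter, arXiv:1711.00697.
12. P. Faist, F. Dupuis, J. Oppenheim and R. Renner, Nat. Commun. **6**, 7669 (2015).
13. J. A. Smolin, F. Verstraete and A. Winter, Phys. Rev. A **72**, 052317 (2005).
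14. E. Campbell, Phys. Rev. A **95**, 042306 (2017); M. B. Hastings, arXiv:1612.01011.
15. V. V. Shende, S. S. Bullock and I. L. Markov, arXiv:quant-ph/0406176.
16. U. Haagerup and S. Thorbjørnsen, Doc. Math. **4**, 341 (1999).
17. A. S. Bandeira, C. Kennedy and A. Singer, Math. Program. **160**, 433 (2016).
18. J. Briët, H. Buhrman and B. Toner, Commun. Math. Phys. **305**, 827 (2011).

---

# Supplementary Information

## I. Protocols and their cost

The following is the tree construction of Refs. [4,5], with a cost estimate for low-rank rounds. Nodes are labelled by binary strings $b$.

**Lemma 1.** Place Kraus operators $M_y$ of a channel at the leaves of a finite binary tree, and define the effects $F_b=\sum_{y\text{ below }b}M_y^\dagger M_y$. One round per visited internal node, followed by a unitary, applies $M_y$ on the record $y$. Each round, and the final unitary, costs at most $d^2$ angles, or $\frac{23}{48}d^2$ CNOTs when $d=2^n\ge4$. Alternatively, the round at $b$ can be performed with
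$$O\big(1+d\operatorname{rank}(F_{b0}-F_{b1})\big)$$
angles or CNOTs.

*Proof.* Suppose the operator $M$ applied so far satisfies $M^\dagger M=F_b$. Using its pseudoinverse, put
$$Z=(M^+)^\dagger(F_{b0}-F_{b1})M^+.$$
Since $-F_b\le F_{b0}-F_{b1}\le F_b$, this is a Hermitian contraction with $M^\dagger ZM=F_{b0}-F_{b1}$. A round with effects $(I\pm Z)/2$ therefore preserves the hypothesis at both children. At a leaf, polar decomposition gives a unitary taking $M$ to $M_y$.

Write $Z=U^\dagger\cos(2\Theta)U$ with $\Theta$ diagonal. Apply $U$, rotate the ancilla selectively on each level, and measure it, obtaining $\cos\Theta\,U$ or $\sin\Theta\,U$. Up to irrelevant diagonal phases, $U$ needs $d^2-d$ angles, and the selective rotations need $d$. By Ref. [15], a unitary takes at most $\frac{23}{48}d^2-\frac32d+\frac43$ CNOTs, the selective rotations take $d$, and state preparation takes $O(d)$.

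For the low-rank bound, first rotate the ancilla to an equal superposition. For each eigenvector of $Z$ with nonzero eigenvalue, map it to a basis state, correct the ancilla angle on that level, and map it back. Each eigenvector costs $O(d)$. ∎

## II. General theory

Below, $O$ is a Hermitian contraction on the system and a reference. The error is half the supremum of $\|\mathcal E'^\dagger(O)-\mathcal E^\dagger(O)\|$ over such $O$. We use the Cauchy–Schwarz inequality
$$\|\mathbb EA^\dagger B\|^2\le\|\mathbb EA^\dagger A\|\,\|\mathbb EB^\dagger B\|.$$

For random operators $G_1,\dots,G_m$, write
$$S_O=\sum_iG_i^\dagger OG_i,\qquad\Delta_O=S_O-\mathcal E^\dagger(O),\qquad S=S_I,\qquad\Delta=S-I.$$

### A. Random Kraus operators: proof of Theorem 1

**Lemma 2.** Suppose $\mathbb E\Delta_O=0$ and $\mathbb E\Delta_O^2\le xI$ for all $O$. Then a mixture of channels of Kraus rank at most $m+1$ has error at most $17x/16$.

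*Proof.* For $s\ge0$ we have $sh(s)^2\le1$, so the operators $G_ih(S)$ and $J=\sqrt{I-Sh(S)^2}$ form a channel. Checking $s\le3$ and $s>3$ separately gives
$$|h-1|\le\frac{|s-1|}2,\qquad0\le h-1+\frac{s-1}2\le\frac{(s-1)^2}{16},\qquad s(h-1)^2+1-sh^2\le(s-1)^2.$$
Put $Y=h(S)-I$. The three inequalities imply, respectively,
$$\mathbb EY^2\le\tfrac x4I,\qquad\|\mathbb EY\|\le\tfrac x{16},\qquad\pm(YS_OY+JOJ)\le\Delta^2.$$
Hence
$$\|\mathbb ES_OY\|\le\|\mathbb EY\|+\|\mathbb E\Delta_OY\|\le\frac x{16}+\frac x2.$$
It follows that
$$\mathcal E'^\dagger(O)-\mathcal E^\dagger(O)=\mathbb E\,[S_OY+YS_O+YS_OY+JOJ]$$
has norm at most $17x/8$. ∎

For the operators in Eq. (3), $\mathbb E\Delta_O=0$, and Wick's rule gives
$$\mathbb E\,\Delta_O\Delta_{O'}=\frac1k\sum_{a,b}K_a^\dagger OK_bK_b^\dagger O'K_a=\frac1k\,\mathcal E^\dagger\big(O\,\mathcal E(I)\,O'\big).\tag{S1}$$
We may thus take $x=\lambda/k$, and Lemmas 1 and 2 prove Eq. (1).

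Apply Eq. (1) to a channel attaining $\lambda_{\epsilon-\delta}$. If $2^R\ge2\lambda_{\epsilon-\delta}/\delta$, then $2^R-1\ge\frac32\lambda_{\epsilon-\delta}/\delta$, so the additional error is below $\delta$. This is the upper bound in Eq. (2).

Conversely, for each seed, $R$ rounds produce at most $2^R$ Kraus operators, each a contraction. Hence $\mathcal E'(I)\le2^RI$, which gives the lower bound. ∎

### B. Unital channels: the upper bound in Theorem 2

Take $k=2^R$ in Eq. (3). Wick's rule gives, as in Ref. [16],
$$\mathbb E\,\Delta_{O_1}\cdots\Delta_{O_m}=\sum_\pi k^{\operatorname{cyc}(\pi)-m}\sum_{a_1,\dots,a_m}\prod_{l=1}^mK_{a_l}^\dagger O_lK_{a_{\pi(l)}}.$$
Here $\pi$ runs over permutations without fixed points, and $\operatorname{cyc}(\pi)\le m/2$ counts cycles.

Each inner sum has norm at most one. To see this, give every index its own register and read the product from right to left. The first occurrence of an index acts as $\sum_a|a\rangle\otimes K_a$ or $\sum_a|a\rangle\otimes K_a^\dagger$, and both are isometries for a unital channel. The second occurrence acts as the adjoint. Counting permutations gives
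$$\|\mathbb E\Delta_O\Delta^2\|\le\frac2{k^2},\qquad\|\mathbb E\Delta^4\|\le\frac9{k^2},\qquad\|\mathbb E\Delta^6\|\le\frac{265}{k^3}.\tag{S2}$$

Write $G=\sum_i|i\rangle\otimes G_i=V\sqrt S$ with $V$ an isometry, as in Gaussian polar rounding [17]. Implement the $k$ blocks of $V$. With $W=V-G$, the error is at most
$$\sup_O\|\mathbb E\,G^\dagger OW\|+\tfrac12\|\mathbb E\,W^\dagger W\|.$$

We have $W=G(-\frac12\Delta+\frac38\Delta^2)+Vf(S)$, where
$$f(s)=1-\sqrt s\left[1-\tfrac12(s-1)+\tfrac38(s-1)^2\right]=\tfrac18(1-\sqrt s)^3(8+9\sqrt s+3s).$$
In particular, $|f(s)|\le|s-1|^3$. By Eq. (S1),
$$\mathbb ES_O\Delta=\mathcal E^\dagger(O)/k,\qquad\mathbb ES_O\Delta^2=\mathcal E^\dagger(O)/k+\mathbb E\Delta_O\Delta^2.$$
Together with Eq. (S2), these give
$$\|\mathbb E\,G^\dagger OW\|\le\frac1{8k}+\frac3{4k^2}+\frac{\sqrt{265}}{k^{3/2}}.$$
Also $W^\dagger W=(I-\sqrt S)^2\le\frac14\Delta^2+\frac34|\Delta|^3$. By Cauchy–Schwarz, its mean has norm at most $\frac1{4k}+\frac94k^{-3/2}$. Combining the two estimates proves the upper bound in Eq. (5). ∎

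### C. Liouvillians: proof of the Corollary

The derivative of $e^{-\gamma s}e^{s\mathcal L}(I)$ is $e^{-\gamma s}e^{s\mathcal L}(\mathcal L(I)-\gamma I)\le0$. Hence $\lambda(e^{s\mathcal L})\le e^{\gamma s}$, and Eq. (1) gives the first option in Eq. (6) for one step.

For the second option, put $\mathcal J\rho=2\sum_j\kappa_jo_j\rho o_j^\dagger$ and define the contraction
$$K(s)=\exp\Big[-s\Big(iH+\sum_j\kappa_jo_j^\dagger o_j\Big)\Big].$$
Duhamel's formula gives $e^{\tau_0\mathcal L}\rho=K(\tau_0)\rho K(\tau_0)^\dagger+\mathcal E_1(\rho)$, where
$$\mathcal E_1(\rho)=\int_0^{\tau_0}e^{(\tau_0-s)\mathcal L}\mathcal J\big(K(s)\rho K(s)^\dagger\big)\,ds.$$
This map is completely positive, with $\mathcal E_1(I)\le\Lambda\tau_0e^{\gamma\tau_0}I$ and $\mathcal E_1^\dagger(I)\le\Lambda\tau_0I$.

Keep $K(\tau_0)$ as one operator, and apply Eq. (3) to $\mathcal E_1$ with $k=2^R-2$. By Eq. (S1) for $\mathcal E_1$, Lemma 2 applies with $x=(\Lambda\tau_0)^2e^{\gamma\tau_0}/k$. Errors of independent repetitions at most add. ∎

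## III. Arbitrary channel simulation: proof of Theorem 4

### A. Construction

Set $\delta=\epsilon/4$, $\mu=\epsilon^2/100$ and $\eta=\mu\delta$.

Take Hilbert–Schmidt-orthogonal Kraus operators, pad their number to $2^L$ with $L=\lceil2\log_2d\rceil$, and mix them by a discrete Fourier transform. They now have equal Hilbert–Schmidt norms. Multiply them by $\sqrt{1-\delta}$ and add $K_0=\sqrt\delta\,I$. The resulting channel $\mathcal E_\delta$ is within error $\delta$ of $\mathcal E$, and $X_a=K_a^\dagger K_a$ satisfies $\operatorname{Tr}X_a\le d2^{-L}$ for $a\ge1$.

For $a\ge1$, assign each eigenvalue $x$ of $X_a$ to the least band $j\in\{0,\dots,L-1\}$ with $2^jx>\eta$, or to band $L$ if there is none. Assign all of $X_0$ to band $L$. The spectral projectors $\Pi_{a,j}$ of the bands obey
$$X_a\Pi_{a,j}\le\eta2^{1-j}I\qquad(a,j\ge1).\tag{S3}$$

The seed gives each $a\ge1$ an independent uniform label $\ell_a\in\{0,1\}^L$. For a string $b$ of length $t$, let $w_{a,b}=2^t$ if $b$ is a prefix of $\ell_a$, and $w_{a,b}=0$ otherwise. Let $w_{0,b}=1$. Define
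$$Y_{b,j}=\sum_{a\ge0}w_{a,b}X_a\Pi_{a,j},\qquad B_b=\sum_{j\ge t}Y_{b,j},\qquad A_b=\sum_{j>t}Y_{b,j}.$$
Then $B_\emptyset=I$ and $B_b\ge\delta I$. For $t<L$, we have $Y_{b,j}=\frac12(Y_{b0,j}+Y_{b1,j})$.

For a child $c$ of $b$, put
$$Z_c=B_c^{-1/2}A_bB_c^{-1/2},\qquad T_c=B_c^{-1/2}Z_c^{1/2}B_c^{1/2}.$$
Then $T_c^\dagger B_cT_c=A_b$. Since $(\sqrt s-1)^2\le(s-1)^2$,
$$\Gamma_c:=(T_c-I)^\dagger B_c(T_c-I)=A_b+B_c-2B_cT_c\le B_c^{1/2}(Z_c-I)^2B_c^{1/2}\le\frac{(B_c-A_b)^2}\delta.\tag{S4}$$

Set $N_\emptyset=I$ and $N_c=T_cN_b$. Write $b_j$ for the prefix of $b$ of length $j$. For $z\in\{0,1\}^L$, the deformed Kraus operators are
$$M_{z,a}=\sqrt{2^{-L}w_{a,z}}\;\sum_{j=0}^LK_a\Pi_{a,j}N_{z_j}.$$

We claim that their total effect below a node $b$ of length $t$ is
$$F_b=2^{-t}\Big[\sum_{j<t}N_{b_j}^\dagger Y_{b,j}N_{b_j}+N_b^\dagger B_bN_b\Big].\tag{S5}$$
For $t=L$ this holds because $\Pi_{a,j}X_a\Pi_{a,j'}=0$ when $j\ne j'$. For a child $c$ of $b$, Eq. (S5) reads
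$$F_c=2^{-t-1}\Big[\sum_{j\le t}N_{b_j}^\dagger Y_{c,j}N_{b_j}+N_b^\dagger A_bN_b\Big].$$
Adding the two children proves the claim by downward induction. In particular, $F_\emptyset=I$, so every seed defines a channel.

The term containing $A_b$ cancels in the difference of the children. Let $\nu_a(t)$ count the eigenvalues of $X_a$ above $\eta2^{-t}$. Then
$$\operatorname{rank}(F_{b0}-F_{b1})\le\sum_{a\ge1:\,w_{a,b}\ne0}\nu_a(t).\tag{S6}$$

### B. Error

Fix a unit vector $\psi$ of the system and a reference. Let $\mathbb E$ average over the labels and an independent uniform string $z$. Write $A_t,B_t,T_t,\Gamma_t$ for the operators at $z_t$, and put $\phi_t=N_{z_t}\psi$.

These quantities depend only on $\mathcal F_t$, the first $t$ bits of $z$ and of all labels. For $a\ge1$,
$$w_{a,z_{t+1}}=(1\pm1)\,w_{a,z_t},$$
with fair signs that are independent of each other and of $\mathcal F_t$. Therefore $\mathbb E[Y_{z,j}|\mathcal F_t]=Y_{z_t,j}$ and $\mathbb E[B_{t+1}|\mathcal F_t]=A_t$. By Eqs. (S3) and (S4),
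$$\mathbb E[\Gamma_{t+1}|\mathcal F_t]\le\frac1\delta\sum_{a\ge1}w_{a,z_t}^2\sum_{j>t}X_a^2\Pi_{a,j}\le\mu\sum_{j>t}2^{t+1-j}Y_{z_t,j}.\tag{S7}$$

The families
$$\Psi_a=\sqrt{w_{a,z}}\,K_a\psi,\qquad\Psi_a'=\sqrt{w_{a,z}}\sum_jK_a\Pi_{a,j}\phi_j$$
are unit vectors for the inner product $\mathbb E\sum_a\langle\cdot|\cdot\rangle$. They purify the outputs of $\mathcal E_\delta$ and of the protocol, respectively. Since $A_L=0$, their overlap telescopes:
$$\begin{aligned}\langle\Psi|\Psi'\rangle&=\sum_{j=0}^L\mathbb E\langle\psi|B_j-A_j|\phi_j\rangle\\&=1+\sum_{t<L}\mathbb E\langle\psi|B_{t+1}T_{t+1}-A_t|\phi_t\rangle\\&=1-\frac12\sum_{t<L}\mathbb E\langle\psi|\Gamma_{t+1}|\phi_t\rangle.\end{aligned}$$
Cauchy–Schwarz gives $\|\Psi-\Psi'\|^2\le\sqrt{\sigma_0\sigma}$, where
$$\sigma_0=\sum_{t<L}\mathbb E\langle\psi|\Gamma_{t+1}|\psi\rangle,\qquad\sigma=\sum_{t<L}\mathbb E\langle\phi_t|\Gamma_{t+1}|\phi_t\rangle.$$

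It remains to bound both sums independently of $L$. For a random vector $\xi$, define the seminorms $\|\xi\|_j^2=\mathbb E\langle\xi|Y_{z,j}|\xi\rangle$. If $\xi$ depends only on $\mathcal F_t$, then $Y_{z,j}$ may be replaced by $Y_{z_t,j}$. Normalization of $\Psi$ and $\Psi'$ says
$$\sum_j\|\psi\|_j^2=\sum_j\|\phi_j\|_j^2=1.$$
Summing the geometric series in Eq. (S7) gives $\sigma_0\le2\mu$.

For $\sigma$, put
$$u^2=\sum_{0\le t<j\le L}2^{t+1-j}\|\phi_t\|_j^2.$$
Equation (S7) gives $\sigma\le\mu u^2$, while the definition of $\Gamma$ gives
$$\sigma=\sum_{t<j}\|\phi_{t+1}-\phi_t\|_j^2.$$
Replace $\phi_t$ by $\phi_{t+1}$ in $u^2$. The terms with $t+1=j$ then sum to at most $1$, and the others to at most $u^2/2$. The triangle inequality yields
$$u\le\sqrt{1+u^2/2}+\sqrt\sigma\le\sqrt{1+u^2/2}+u/10.$$
Thus $u^2\le4$ and $\sigma\le4\mu$, so
$$\|\Psi-\Psi'\|\le\sqrt{3\mu}<\epsilon/5.\tag{S8}$$

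### C. Cost

Implement the $M_{z,a}$ by Lemma 1, determining first $z$ and then $a$. Let $\varrho$ be the sum of the bounds (S6) along $z$, and let $m$ be the number of labels equal to $z$. At most $m+1$ of the operators $M_{z,a}$ are nonzero, so the run costs
$$O\big(L+d\varrho+d^2(m+1)\big).\tag{S9}$$

We average this bound over the record (labels, $z$, $a$) obtained by measuring $\Psi$. Given $a$ and $z$, every other label is still uniform. The other operators contribute to the mean of $\varrho$ at most
$$\sum_{a'\ge1}\sum_{t}2^{-t}\nu_{a'}(t)\le\frac2\eta\sum_{a'\ge1}\operatorname{Tr}X_{a'}\le\frac{2d}\eta.$$
The selected operator, if $a\ge1$, contributes at most
$$\sum_{t<L}\nu_a(t)\le\sum_{t<L}\frac{2^t\operatorname{Tr}X_a}{\eta}\le\frac d\eta.$$
The mean of $m$ is at most $2$, so the mean of (S9) is $O(d^2/\eta)$, uniformly in $\psi$.

By Markov's inequality, there is a budget $O(d^2/(\eta\epsilon))=O(d^2/\epsilon^4)$ that is exceeded with probability at most $\epsilon/4$. For the actual record, obtained from $\Psi'$, Eq. (S8) bounds this probability by $\epsilon/4+\epsilon/5$.

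If the next operation would exceed the budget, stop and output the system as it is. This changes the output only on those runs. The total error is at most $\delta+\epsilon/5+(\epsilon/4+\epsilon/5)<\epsilon$. ∎

## IV. Limits on channel simulation

### A. Dephasing: the lower bound in Theorem 2

We use a dephasing channel built on a net, as in Ref. [11], and a dimension witness of the kind used in Ref. [18].

Round a uniform unit vector $u\in\mathbb C^N$ to a finite $\xi$-net, then apply a uniformly random Weyl operator. This gives finitely many unit vectors $u_x$ with probabilities $p_x$ such that
$$\sum_xp_xu_xu_x^\dagger=\frac IN,\qquad\sum_xp_x|Tu_x|\le\mathbb E|Tu|+\xi\quad\text{whenever }\|T\|\le1.$$

Take $K_a=\sum_x(u_x)_a|x\rangle\langle x|$ and the input $|\Omega\rangle=\sum_x\sqrt{p_x}\,|x\rangle|x\rangle$. The vectors $\sqrt NK_a|\Omega\rangle$ are orthonormal, and the projector onto their span accepts the ideal output with certainty.

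For any channel with Kraus operators $M_1,\dots,M_k$, the vectors $v_x=(\langle x|M_i|x\rangle)_{i\le k}$ have length at most one. Its acceptance probability is $N\|Q\|_2^2$, where $Q=\sum_xp_xv_xu_x^\dagger$ and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. If $Q\ne0$, put $T=Q/\|Q\|_2$. Then
$$\|Q\|_2=\sum_xp_x\langle Tu_x|v_x\rangle\le\mathbb E|Tu|+\xi.$$

For a standard complex Gaussian vector $g\in\mathbb C^m$,
$$\mathbb E|g|=\sqrt m\,c_m,\qquad c_m=\frac{\Gamma(m+1/2)}{\sqrt m\,\Gamma(m)}.$$
For $g\in\mathbb C^N$, the mean $\mathbb E|Tg|$ is a symmetric concave function of the $k$ squared singular values of $T$, which sum to one. It is therefore at most $c_k$. It also equals $\sqrt Nc_N\,\mathbb E|Tu|$. So every $R$-round protocol is accepted with probability at most $(c_k/c_N+\xi\sqrt N)^2$.

The sequence $c_m^2(1+\frac1{4m})$ increases strictly to $1$, since the ratio of successive terms is
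$$\frac{(m+1/2)^2(m+5/4)}{(m+1)^2(m+1/4)}>1.$$
Hence $c_k^2<4k/(4k+1)$. Taking $N$ large and then $\xi$ small makes the error exceed $1/(4k+1)$. ∎

### B. Exact simulation: proof of Theorem 3

The upper bounds follow from Lemma 1 and the decomposition into channels of rank at most $d$ [7].

For the lower bounds, we show that the angles of a single run determine the effects at about $\log_2r$ nodes, each of which imposes $d^2$ conditions on the channel. The tuples $(K_1,\dots,K_r)$ with $\sum_aK_a^\dagger K_a=I$ form a manifold of dimension $(2r-1)d^2$, and almost all are linearly independent. Suppose such a tuple has an exact protocol using at most $P$ angles per run.

**1. Choosing a run.** A mean in a finite-dimensional space is a finite convex combination of values, so finitely many seeds suffice. Choose the seed by a binary tree of coin tosses. Measure all discarded registers, and split every measurement into binary ones. This gives a finite binary tree whose leaves form a Kraus representation of $\mathcal E$.

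Let $\mathcal W_b$ be the span of the leaf operators below $b$. At the root it is the span of the $K_a$, and $\mathcal W_b=\mathcal W_{b0}+\mathcal W_{b1}$. Always follow a child of largest dimension. The dimension falls from $r$ to $1$, by at most a factor of two at each step. The run therefore contains nodes with nested spans of dimensions
$$1=r_0<r_1<\dots<r_q=r,\qquad2^{i-1}<r_i\le2^i,$$
where node $0$ is the leaf and node $q$ is the root.

Let $\theta\in\mathbb R^P$ list the angles of this run. Up to scalar factors, its leaf operator is a smooth function $M(\theta)$, and the effect at node $i$ is a smooth function $F_i(\theta)$, with $F_q=I$. These functions are fixed by the run's gate layout and outcomes, for which there are countably many choices.

**2. Reconstructing the channel.** Mix the $K_a$ by an element of $U(r)$ into Kraus operators $B_a$ such that $B_1,\dots,B_{r_i}$ span the space at node $i$. Then $B_1$ is a complex multiple of $M(\theta)$.

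The leaves below node $i$ span that space, so
$$F_i(\theta)=\sum_{a,b\le r_i}Q^{(i)}_{ab}B_a^\dagger B_b$$
with $Q^{(i)}$ positive definite. Factor $Q^{(i)}=T^{(i)\dagger}T^{(i)}$, with $T^{(i)}$ lower triangular and positive on the diagonal. At the root take $T^{(q)}=I$.

Put $C_a=\sum_{b\le a}T^{(i)}_{ab}B_b$, so that $F_i(\theta)=\sum_{a\le r_i}C_a^\dagger C_a$. Polar decomposition gives
$$C_{r_i}=U_i\Big(F_i(\theta)-\sum_{a<r_i}C_a^\dagger C_a\Big)^{1/2},\qquad U_i\in U(d).\tag{S10}$$
Thus $B_{r_i}$ is determined by $\theta$, $T^{(i)}$, $U_i$ and the earlier $B_a$.

For a large enough integer $m$, each square root in Eq. (S10) agrees with the function $s\mapsto s/\sqrt{\max(s,1/m)}$ applied to the same matrix. This function is Lipschitz on $\mathbb R$, and hence on Hermitian matrices in Hilbert–Schmidt norm. The tuple $(K_a)$ therefore lies in the image of one of countably many locally Lipschitz maps of the following data.

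| Data | Real dimension |
|---|---|
| $\theta$ | $P$ |
| $U_1,\dots,U_q$ | $qd^2$ |
| $B_a$ with $a\notin\{r_0,\dots,r_q\}$ | $2(r-q-1)d^2$ |
| Mixing unitary and the scalar in $B_1$ | $r^2+2$ |
| $T^{(1)},\dots,T^{(q-1)}$ | at most $(4^q-4)/3$ |

**3. Counting.** Since $2^q\le2(r-1)$, the last two rows total less than $3r^2$. The simulable tuples have Hausdorff dimension less than
$$P+(2r-q-2)d^2+3r^2.\tag{S11}$$
If $P\le(q+1)d^2-3r^2$, this is at most $(2r-1)d^2$, so they have measure zero. This proves Eq. (7).

**4. Unital channels.** Take $r=d\ge3$. Let the $\sqrt d\,K_a$ be distinct Weyl operators that include the identity, the shift and the clock. Consider the map
$$K\mapsto\Big(\sum_aK_a^\dagger K_a,\ \sum_aK_aK_a^\dagger\Big).$$
A Hermitian pair $(Y,Z)$ annihilates the range of its differential exactly when $K_aY+ZK_a=0$ for all $a$. This forces $Y=-Z$ to be scalar, so the map is a submersion onto the pairs of equal trace.

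The nearby unital tuples are linearly independent and form a manifold of dimension $(2r-2)d^2+1$. By Eq. (S11), almost all of them require $P>(q-3)d^2$.

**5. CNOT count.** We reduce the angles as in Ref. [8]. In a run with $\ell$ CNOTs, cut each qubit line at its measurements and resets. On a segment with $c$ CNOT endpoints, write the single-qubit gates in Euler angles. Commute $z$-rotations forward through controls and $x$-rotations forward through targets. This leaves $2c+3$ angles and does not alter any effect.

At most $2n$ segments touch the input or output. Every other segment starts in a basis state and ends in a basis projection, so its first and last $z$-rotations are phases. It needs at most $2c+1\le3c$ angles if $c\ge1$, and is a scalar factor if $c=0$.

There are $2\ell$ endpoints, so steps 1–3 apply with $P=6\ell+6n$. Taking $r=d=2^n$ in Eq. (7) gives the lower bound in Eq. (8). ∎
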